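# Reviving $Z'$ Portal Dark Matter with Conversion in the Forbidden Window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark matter $\chi_1$ that couples to a $Z'$ only by mixing with a heavier partner $\chi_2$ can obtain its abundance from the conversion $\chi_1\chi_2\leftrightarrow\chi_2\chi_2$. In the gauged $U(1)_{B-L}$ model this mechanism has been studied numerically, in kinetic equilibrium, for $m_{Z'}<m_{\chi_2}$ and $m_{Z'}\simeq2m_{\chi_2}$. We treat it analytically. We derive an upper bound on the relic density, and a lower bound that holds for every partner annihilation rate. Neither requires kinetic equilibrium of $\chi_1$. We also obtain an effective cross section that extends the coannihilation formula to a finite conversion rate. The bounds establish a new conversion region with $g'=3\times10^{-6}$, in which annihilation into $Z'Z'$ is kinematically forbidden. It covers $1.02\le m_{Z'}/m_{\chi_2}\le1.18$ at 1 GeV and $1.02\le m_{Z'}/m_{\chi_2}\le1.07$ at 10 GeV. The two known scenarios are also revised. In the secluded one, scattering on thermal $Z'$ bosons is faster than conversion. On resonance, the energy-dependent width lowers the largest allowed mass from 1.4 TeV to at most about 230 GeV, for a mixing angle $5\times10^{-3}$ and small $g'$.

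## I. Introduction

Thermal freeze-out explains the dark matter (DM) abundance with a few masses and couplings [2]. A DM particle that is neutral under the Standard Model (SM) needs a mediator to reach the thermal bath, and the gauge boson $Z'$ of $U(1)_{B-L}$ is among the simplest candidates. However, direct detection and collider searches exclude most of the couplings that ordinary pair annihilation requires.

Inelastic Dirac DM [3] avoids this conflict by giving the gauge charge to a slightly heavier partner. The abundance can then be set by coannihilation [4], by coscattering on bath particles [5–7], or by conversions inside the dark sector. Maity and Ray [8] included the reaction $\chi_1\chi_2\leftrightarrow\chi_2\chi_2$ in a numerical study. Kramer et al. [9] considered it with a lighter partner, and estimated the abundance with the partner either in equilibrium or frozen out. Recent work solves the coupled equations numerically [10], for coscattering also at the level of the distribution function [11].

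Wang et al. [1] applied these mechanisms to $U(1)_{B-L}$ with a free partner charge. From numerical solutions of the integrated Boltzmann equations, they concluded that conversion is favored in a resonance scenario and in a secluded scenario.

In this paper we bound the solutions of the momentum-dependent equations from both sides. The main observation is that conversion is autocatalytic: it needs a partner and produces a second one. Very fast partner annihilation therefore slows the removal of DM. We use the bounds to show that conversion works when the $Z'$ is slightly heavier than the partner. Forbidden annihilation is known for DM without a partner [4,12,13], but this mass range was not considered in Ref. [1]. To our knowledge, the bounds, the effective cross section and this conversion region are new.

Section II defines the model, and Section III derives the bounds. Section IV treats the resonance scenario. Section V treats the secluded and forbidden scenarios, and Section VI concludes.

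## II. The model

A neutral Dirac fermion mixes, through an angle $\theta$, with a Dirac fermion charged under $U(1)_{B-L}$. The mass eigenstates interact through [1,3]

$$
\mathcal L\supset g_\chi Z'_\mu\left[\cos^2\theta\,\bar\chi_2\gamma^\mu\chi_2-\sin\theta\cos\theta\,(\bar\chi_2\gamma^\mu\chi_1+{\rm h.c.})+\sin^2\theta\,\bar\chi_1\gamma^\mu\chi_1\right]-g'Z'_\mu\sum_fQ_f\bar f\gamma^\mu f .\tag{1}
$$

As in Ref. [1], the scalars and right-handed neutrinos are decoupled. We write

$$
m=m_{\chi_1},\quad M=m_{Z'},\quad \Delta=\frac{m_{\chi_2}-m}{m},\quad r=\frac{M}{m_{\chi_2}},\quad z=\frac mT,\quad z_2=\frac{m_{\chi_2}}{T}.
$$

Rates are computed at leading order in $\theta$, $\Delta$ and $T/m$, with the product $\Delta z$ kept. The number $g_*$ of relativistic degrees of freedom is held constant. All numbers below are evaluations of the displayed formulas.

Let $N=\sum_fN_c^fQ_f^2\le6.5$, with each neutrino counted as $1/2$. The visible width of the $Z'$, the rate of $\chi_1f\to\chi_2f$, and the partner width are

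$$
\Gamma_{f\bar f}=\frac{Ng'^2M}{12\pi},\qquad
\Gamma_f\simeq0.75\,N\,\frac{\theta^2g_\chi^2g'^2T^5}{M^4},\qquad
\Gamma_{\chi_2}=\frac{N\theta^2g_\chi^2g'^2(m\Delta)^5}{60\pi^3M^4}.\tag{2}
$$

The second expression is the Fermi–Dirac average of the cross section $(\theta g_\chi g'Q_f)^2k^2/(2\pi M^4)$ at fermion energy $k\gg m\Delta$. The third is the standard three-body width [3].

## III. Relic Density

### A. Boltzmann equations

Let $Y_i$ be the yield of $\chi_i$, not counting antiparticles, and let $E_i$ be its equilibrium value. Thus $E_1\simeq0.2895\,z^{3/2}e^{-z}/g_*$. Put $\rho=E_2/E_1\simeq e^{-\Delta z}$ and $y=Y_2/E_2$.

We denote by $\sigma_a$ the thermal average $\langle\sigma v\rangle$ for $\chi_2\bar\chi_2$ annihilation. We denote by $\sigma_c$ the sum of the averages for $\chi_1\chi_2\to\chi_2\chi_2$ and $\chi_1\bar\chi_2\to\chi_2\bar\chi_2$. With $s$ the entropy density and $H$ the Hubble rate, define

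$$
a=\frac{s\,\sigma_a}{Hz},\qquad c=\frac{s\,\sigma_c}{Hz}.
$$

The $Z'$ is assumed to be in equilibrium and $\chi_2$ in kinetic equilibrium. The distribution $f(q,z)$ of $\chi_1$, with $q=p/T$, is left free, following Refs. [5,7]. Detailed balance gives

$$
\partial_zf=-(\gamma y+\gamma_s)(f-yf_{\rm eq}),\tag{3}
$$

$$
Y_2'=-aE_2^2(y^2-1)+\int_q(\gamma y+\gamma_s)(f-yf_{\rm eq}).\tag{4}
$$

Here $f_{\rm eq}=e^{-\sqrt{q^2+z^2}}$, and the measure is normalized by $\int_qf=Y_1$. The function $\gamma(q,z)$ is the conversion rate on equilibrium partners, in units of $Hz$. Its thermal average is $\langle\gamma\rangle=cE_2$. The coscattering rate $\gamma_s=\gamma_{Z'}+\gamma_f$ has a part from $Z'$ bosons and a part from SM fermions, which includes inverse decays. We omit terms of order $\theta^4$ and direct $\chi_1\bar\chi_2$ annihilation, which is small in both applications.

If $\chi_1$ is in kinetic equilibrium and coscattering is negligible, these equations reduce to those of Refs. [1,9]:

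$$
Y_1'=-cY_2\left(Y_1-\frac{Y_2}{\rho}\right),\qquad (Y_1+Y_2)'=-a(Y_2^2-E_2^2).\tag{5}
$$

We start from equilibrium at an early time $z_i$. Then

$$
y\ge1,\qquad f\ge f_{\rm eq}\tag{6}
$$

at all later times. Indeed, while $y\ge1$, Eq. (3) drives $f$ toward $yf_{\rm eq}\ge f_{\rm eq}$, and $f_{\rm eq}$ decreases. Hence $f\ge f_{\rm eq}$. At $y=1$, Eq. (4) then gives $Y_2'\ge0>E_2'$, so $y$ cannot fall below 1.

It follows that $Y=Y_1+Y_2$ never increases. Its limit $Y_\infty$ is the DM yield, since every partner eventually decays to $\chi_1$.

The observed density $\Omega h^2=0.12$ [14] corresponds to $Y_{\rm obs}=2.19\times10^{-10}\,{\rm GeV}/m$. It is convenient to define

$$
u=\frac{E_1}{Y_{\rm obs}},\qquad \sigma_*=\frac{Hz}{sY_{\rm obs}}=1.42\times10^{-9}\,\frac{z^2}{\sqrt{g_*}}\ {\rm GeV}^{-2},\tag{7}
$$

so that $aE_2=\rho u\,\sigma_a/\sigma_*$.

### B. Upper bound

Let $h=\langle\gamma\rangle\langle1/\gamma\rangle$ and $\bar R=\langle\gamma_s/\gamma\rangle$. Suppose that $f_{\rm eq}/\gamma$ is nondecreasing in $z$ at fixed $q$. Suppose also that a constant $V>1$ satisfies

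$$
aE_2\,(1-V^{-2})\ \ge\ \frac{1+\bar R}{\rho}+1+\Delta\qquad\text{for } z_i\le z\le z_1.\tag{8}
$$

Then

$$
\boxed{\ \frac{Y_\infty}{Y_{\rm obs}}\le V\left[(1+\rho)\,u+\frac{h\,\sigma_*}{\rho\,\sigma_c}\right]_{z=z_1}\ }\tag{9}
$$

To prove this, set $F=Vf_{\rm eq}(1+1/\gamma)$ and consider an interval on which $y\le V$. Since $\partial_zf_{\rm eq}\ge-f_{\rm eq}$, the first hypothesis gives $\partial_zF\ge-Vf_{\rm eq}$. Since $1\le y\le V$, we also have $(\gamma y+\gamma_s)(F-yf_{\rm eq})\ge Vf_{\rm eq}$. Therefore

$$
\partial_z(F-f)\ge-(\gamma y+\gamma_s)(F-f),
$$

and $f\le F$ throughout the interval.

If $y$ reached $V$ before $z_1$, Eqs. (4) and (8) would give

$$
Y_2'\le-aE_2^2(V^2-1)+V^2E_1(1+\bar R)\le-V^2(1+\Delta)E_2<VE_2',
$$

where we used $E_2'\ge-(1+\Delta)E_2$. This is impossible at a first crossing from below. Thus $y\le V$ and $f\le F$ up to $z_1$. Integrating over $q$ and using $Y_\infty\le Y(z_1)$ gives Eq. (9).

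The same proof applies in kinetic equilibrium, with $h=1$. The first hypothesis then says that $c\rho$ is nonincreasing.

### C. Lower bound

Suppose that $\gamma$ and $\gamma_{Z'}$ are nondecreasing in $q$, and let $R=\langle\gamma_{Z'}\rangle/\langle\gamma\rangle$. Take any nonrelativistic time $z_0$, and let $\tau_f$ bound $\int_{z_0}^\infty\gamma_f\,dz$. Then, for every annihilation rate $a(z)\ge0$,

$$
\boxed{\ \frac1{Y_\infty}\le e^{\tau_f}\left[\frac1{E_1(z_0)}+\frac14\int_{z_0}^\infty(1+R)\,c\rho\ \omega\!\left(\frac z{z_0}\right)dz\right],\qquad \omega(t)=\left(\frac{t^2}{2t-1}\right)^{3/2}.\ }\tag{10}
$$

In kinetic equilibrium the bound holds with $\omega=1$, and no assumption on the $q$ dependence is needed.

The proof rests on the inequality

$$
y(f-yf_{\rm eq})\le\frac{f^2}{4f_{\rm eq}},\tag{11}
$$

which holds for every $y$. It has the same form as the maximum sustainable yield of a harvested logistic population [15].

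If $f>yf_{\rm eq}$, we use $\gamma_{Z'}\le y\gamma_{Z'}$ in Eq. (3) and apply Eq. (11). Otherwise $\partial_zf\ge0$. In both cases

$$
\partial_z\frac1f\le\frac{\gamma+\gamma_{Z'}}{4f_{\rm eq}}+\frac{\gamma_f}{f}.
$$

Write $f_0=f_{\rm eq}(q,z_0)$. By Eq. (6) and Grönwall's inequality,

$$
\frac1{f(q,\infty)}\le e^{\tau_f}A(q),\qquad A(q)=\frac1{f_0}+\int_{z_0}^\infty\frac{\gamma+\gamma_{Z'}}{4f_{\rm eq}}\,dz .
$$

In kinetic equilibrium the same steps, applied to $Y_1$ and $E_1$, complete the proof.

In general, the Cauchy–Schwarz inequality gives $\int_qA^{-1}\ge E_1(z_0)^2/\int_qf_0^2A$. Now $f_{\rm eq}=E_1G_z$, where $G_z$ is the normalized Gaussian in $\mathbf q$ with variance $z$ per component. For $t=z/z_0\ge1$,

$$
\frac{G_{z_0}^2}{G_z}=\omega(t)\,G_{z'},\qquad z'=\frac{z}{2t-1}\le z .
$$

A nondecreasing rate has no larger an average in $G_{z'}$ than in $G_z$. This gives Eq. (10).

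When $R$ is nonincreasing, we use the bound in the form

$$
\frac{Y_{\rm obs}}{Y_\infty}\le e^{\tau_f}\left[\frac1u+\frac{(1+R)\,\ell}{4}\,\frac{\rho\sigma_c}{\sigma_*}\right]_{z=z_0},\qquad \ell=\frac{1}{(c\rho)_{z_0}}\int_{z_0}^\infty c\rho\,\omega\,dz .\tag{12}
$$

The coefficient $1/4$ is optimal for Eq. (5). Consider late times, at which $Y_1>2E_1$. The trajectory $Y_2=\rho Y_1/2$ is a solution for the positive rate

$$
a=\frac{c\rho Y_1^2/4-(\rho Y_1)'/2}{\rho^2Y_1^2/4-E_2^2},
$$

and on it $(1/Y_1)'=c\rho/4$ exactly. DM is thus removed fastest at a finite annihilation rate. An infinite rate forces $Y_2=E_2$ and leaves more DM behind.

### D. Effective cross section

The dependence on $a$ can be made explicit for Eq. (5). Put $x=Y_2/Y$ and $\tilde c=c(1+1/\rho)$. Then

$$
x'=Yx\,P(x)+\frac{a(1-x)E_2^2}{Y},\qquad P(x)=ax^2-(a+\tilde c)x+c .
$$

Let $x_-<x_+$ be the roots of $P$. We have $P(0)>0>P(c/\tilde c)$, so $x_-$ lies below the equilibrium fraction $c/\tilde c$. Also $x'>0$ for $0<x\le x_-$. Hence $x\ge x_-$ at all times if $x_-$ is nonincreasing, and

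$$
Y'\le-\frac{s\,\sigma_{\rm eff}}{Hz}\,Y^2+aE_2^2,\qquad \sigma_{\rm eff}=\sigma_ax_-^2 .\tag{13}
$$

Solving the quadratic, with $\tilde\sigma_c=\sigma_c(1+1/\rho)$, gives

$$
\boxed{\ \sigma_{\rm eff}=\frac14\left(S-\sqrt{S^2-4\sigma_c}\right)^2,\qquad S=\sqrt{\sigma_a}+\frac{\tilde\sigma_c}{\sqrt{\sigma_a}}\ }\tag{14}
$$

This is the exact late-time cross section when $\rho$ and $k=a/c$ are constant. Once $E_2$ is negligible, Eq. (5) becomes linear in the variable $d\tau=cY_2\,dz$:

$$
\frac{d}{d\tau}\begin{pmatrix}Y_1\\Y_2\end{pmatrix}=\begin{pmatrix}-1&1/\rho\\1&-1/\rho-k\end{pmatrix}\begin{pmatrix}Y_1\\Y_2\end{pmatrix}.
$$

The eigenvalues are $-kx_\mp$. On the slow mode $Y_2=x_-Y$, so that $Y'=-ax_-^2Y^2$. The other mode decays at least 5.8 times faster, because $x_+/x_-+x_-/x_+\ge4\tilde c/c-2\ge6$.

Equation (14) has three consequences:

- For $\sigma_a\ll\tilde\sigma_c$ it gives the coannihilation result $\sigma_a\rho^2/(1+\rho)^2$ of Griest and Seckel [4].
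- For $\sigma_a\gg\tilde\sigma_c$ it gives $\sigma_c^2/\sigma_a$, which decreases with $\sigma_a$.
- It is invariant under $\sigma_a\to\tilde\sigma_c^2/\sigma_a$, which exchanges these two regimes. Its maximum is at $\sigma_a=\tilde\sigma_c$.

## IV. Resonance Scenario

### A. Relic Density

We set $r=2$ and assume kinetic equilibrium, as in Ref. [1]. The $Z'$ pole then lies on the $\chi_2\bar\chi_2$ threshold, so the energy dependence of its width must be kept [16,17].

Let the squared center-of-mass energy be $M^2(1+\epsilon)$, and put $\kappa=g_\chi^2/8\pi$. The partial widths into $\chi_2\bar\chi_2$ and $\chi_1\bar\chi_2$ are $M\kappa\sqrt\epsilon$ and $M\kappa\theta^2\sqrt{\Delta+\epsilon}$. Let $M\xi$ be the sum of all partial widths except the first. The reaction density between $\chi_2\bar\chi_2$ and a channel $X$ is

$$
n^{\rm eq}_{Z'}\int_0^\infty d\epsilon\ \Gamma_X\,w(\epsilon),\qquad w=\frac{\kappa\sqrt\epsilon\ e^{-z\epsilon}}{\pi\left[\epsilon^2+(\kappa\sqrt\epsilon+\xi)^2\right]} .\tag{15}
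$$

For the couplings of interest $\xi\ll\kappa^2$, and $\xi$ drops out. Direct $\chi_1\bar\chi_2\to f\bar f$ annihilation is suppressed relative to conversion by $\xi/\kappa^2$ times a logarithm.

Using $n_{Z'}^{\rm eq}/(n_2^{\rm eq})^2=\frac34(4\pi z)^{3/2}/m^3$, we obtain

$$
\sigma_a=\frac{\sqrt\pi\,Ng'^2z^{3/2}}{m^2}\,W,\qquad \sigma_c=\frac{3\sqrt\pi\,\theta^2g_\chi^2z^{3/2}\rho}{2m^2}\,I,\tag{16}
$$

where

$$
W=\int w\,d\epsilon=e^{\kappa^2z}\,{\rm erfc}(\kappa\sqrt z),\qquad I=\int\sqrt{\Delta+\epsilon}\ w\,d\epsilon .
$$

Since $\int\epsilon\,w\,d\epsilon\le\kappa/\sqrt{\pi z}$, the Cauchy–Schwarz inequality gives

$$
\sqrt\Delta\,W\le I\le\left[W\left(\Delta W+\kappa/\sqrt{\pi z}\right)\right]^{1/2}.
$$

The conversion cross section is independent of $g'$. Scattering on $Z'$ bosons is negligible here, because they are twice as heavy as the partner.

Take the benchmark $g_\chi=1$, $\Delta=0.01$, $\theta=5\times10^{-3}$ of Ref. [1], and choose $z_0=24$. Then $W=0.813$, $I\le0.102$ and $\rho\sigma_c\le4.9\times10^{-4}/m^2$. Because $I$ decreases with $z$,

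$$
\ell\le\int_{z_0}^\infty(z_0/z)^{1/2}e^{-2\Delta(z-z_0)}dz<33 .
$$

With $g_*=83$, Eq. (12) becomes

$$
\frac{Y_{\rm obs}}{Y_\infty}\le e^{\tau_f}\left[\frac{14\ {\rm GeV}}{m}+\left(\frac{213\ {\rm GeV}}{m}\right)^2\right],\qquad \tau_f=\frac{\Gamma_f}{3H}\bigg|_{z_0}.\tag{17}
$$

For $g'\le3\times10^{-4}$ and $m\gtrsim220$ GeV we have $\tau_f\lesssim0.06$. The observed abundance therefore requires $m\lesssim230$ GeV.

Resonant conversion does survive at lower masses. Take $m=1$ GeV, $g_*=14$, $g'=10^{-4}$ and $N\ge3.5$. At $z_1=24.5$ we find $aE_2\ge5.5$, and Eq. (8) holds with $V=1.5$. Equations (9) and (12) then give a solution with $\theta<2.7\times10^{-4}$, for which $\sigma_a>\sigma_c$.

### B. Combination and Discussion

By Eqs. (14) and (16), late depletion is most efficient at

$$
g'=\theta g_\chi\sqrt{\frac{3(1+\rho)I}{2NW}}\simeq0.2\,\theta g_\chi .\tag{18}
$$

This explains why the relic contours of Ref. [1] turn back in mass. The turning points reported there are $g'=10^{-3}$ for $\theta=5\times10^{-3}$ and $g'=8.6\times10^{-6}$ for $\theta=5\times10^{-5}$, in agreement with Eq. (18).

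The masses do not agree. The first turning point is reported at $M=2850$ GeV. There Eq. (12), with $g_*=94$ and $\tau_f=0.1$, gives more than twenty times the observed abundance.

The difference appears to come from a constant width. Dropping $\kappa\sqrt\epsilon$ from the denominator of Eq. (15) replaces $W$ by $\kappa/\sqrt{2\xi}$, which is 46 at that point. It also makes $\sigma_c\propto1/(m^2g')$ once $\Gamma_{f\bar f}$ dominates $\xi$. The two ends of the $\theta=5\times10^{-5}$ conversion branch in Ref. [1] indeed have $M^2g'=0.44$ and $0.60\ {\rm GeV}^2$.

A constant width is not admissible here. At $\epsilon=\xi$ it gives a partial-wave transition probability of order $\kappa/\sqrt\xi\gg1$, in violation of unitarity.

## V. Secluded and Forbidden Scenarios

### A. Relic Density

Away from the resonance, conversion proceeds through a contact potential of strength $G=\theta g_\chi^2/M^2$. A potential $G\,\delta^3(\mathbf x)$ between distinguishable particles gives $\sigma v=G^2m^2v_f/4\pi$, where $v_f$ is the final relative velocity.

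For $\chi_1\chi_2\to\chi_2\chi_2$, the amplitude is $2G$ in the spin singlet and zero in the triplet. With the factor for identical final particles, its weight is $1/2$.

For $\chi_1\bar\chi_2\to\chi_2\bar\chi_2$, exchange gives $-G$ in both spin states, and annihilation adds $2Gr^2/(4-r^2)$ in the triplet. Its weight is $1/4+3\eta^2/4$, with $\eta=(4-3r^2)/(4-r^2)$.

For reduced mass $\mu$ and threshold energy $m\Delta$, the Maxwell average of $v_f$ is $\sqrt{8T/\pi\mu}\,B(\Delta z/2)$. Here $B(b)=be^{-b}K_1(b)$ is a decreasing function. Hence

$$
\sigma_c=\frac{3\,\Theta^2B(\Delta z/2)}{4\pi^{3/2}\sqrt z},\qquad \Theta=\frac{\theta g_\chi^2\sqrt{1+\eta^2}}{r^2m}.\tag{19}
$$

The process $\chi_1Z'\to\chi_2Z'$ [7] is of the same order in the couplings. At threshold, the two diagrams with $\chi_2$ exchange give

$$
\mathcal M=2\theta g_\chi^2\left[\frac{(\boldsymbol\sigma\cdot\boldsymbol\varepsilon')(\boldsymbol\sigma\cdot\boldsymbol\varepsilon)}{2+r}+\frac{(\boldsymbol\sigma\cdot\boldsymbol\varepsilon)(\boldsymbol\sigma\cdot\boldsymbol\varepsilon')}{2-r}\right],\qquad \overline{|\mathcal M|^2}=4\theta^2g_\chi^4\,\frac{1+r^2/2}{(1-r^2/4)^2}.
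$$

As $r\to0$ this has the Thomson form. We use $\sigma v=\overline{|\mathcal M|^2}v_f/[16\pi m^2(1+r)^2]$, the reduced mass $mr/(1+r)$, and $n^{\rm eq}_{Z'}/n_2^{\rm eq}=\frac32r^{3/2}e^{(1-r)z_2}$. The ratio of this rate to the conversion rate is

$$
R=\frac{4\sqrt2\,(2+r^2)}{(1+r)^{3/2}(16-16r^2+5r^4)}\ r^5e^{(1-r)z_2}.\tag{20}
$$

It contains no coupling. The corresponding ratio for SM fermions follows from Eq. (2):

$$
R_f\simeq\frac{44\,Ng'^2e^{z_2}}{(1+\eta^2)\,B(\Delta z/2)\,g_\chi^2z^3}.\tag{21}
$$

**Secluded scenario.** The fraction in Eq. (20) equals 1.2 at $r=1$, and its logarithmic derivative is below 3.2 on $(0,1]$. Also $5\ln r\ge-10.1(1-r)$ on $[0.2,1]$. Thus

$$
R\ge1.2\,e^{(z_2-13.3)(1-r)}>1\qquad(0.2\le r\le1,\ z_2\ge14).\tag{22}
$$

At $z_2=24$ we find $R=2.6\times10^4$, $70$ and $2.7$ for $r=0.3$, $0.75$ and $0.95$. The finite range of the force weakens the exchange amplitude for conversion, which acts in the same direction.

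With a thermal $Z'$, the secluded benchmarks that Ref. [1] assigns to conversion therefore have a larger coscattering rate than conversion rate. Their mixing angles and indirect detection signals need to be recomputed. Conversion takes over only for $r>1$.

**Forbidden scenario.** For $r>1$ the partner still annihilates into $Z'Z'$ on the thermal tail [12,13]. For two $Z'$ bosons at rest, the inverse reaction has the amplitude

$$
\frac{2g_\chi^2}{M^2}\,\bar u\left[(\boldsymbol\varepsilon_1\cdot\mathbf p)\,\boldsymbol\gamma\cdot\boldsymbol\varepsilon_2+(\boldsymbol\varepsilon_2\cdot\mathbf p)\,\boldsymbol\gamma\cdot\boldsymbol\varepsilon_1\right]v,\qquad \mathbf p^2=M^2-m_{\chi_2}^2 .
$$

The spin sum is $8(M^2\delta^{ij}-p^ip^j)$, and the polarization sum is $2(\mathbf p^2\delta^{ij}+p^ip^j)$. Together they give $\sum|\mathcal M|^2=128g_\chi^4(1-r^{-4})$. Detailed balance then yields

$$
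\sigma_a=\frac{g_\chi^4(r^4-1)\sqrt{r^2-1}}{2\pi r^4m^2}\ e^{-2(r-1)z_2}.\tag{23}
$$

For $r-1\ll1$ this threshold value is an underestimate, since thermal motion raises $|\mathbf p|$ and opens further partial waves. It is therefore conservative in Eq. (8). Direct $\chi_1\bar\chi_2$ annihilation has the cross section $\theta^2\rho\sigma_a$, a few percent of $\sigma_c$ at the benchmarks below.

We now verify the hypotheses of Section III. With $\mathbf n$ a standard Gaussian vector,

$$
\gamma(q,z)\propto z^{-1}e^{-z_2}\,\mathbb E\sqrt{\left(\left|\mathbf q/\sqrt z-\mathbf n\right|^2-4\Delta z\right)_+}\,.
$$

A noncentral $\chi^2$ variable increases stochastically with its noncentrality. So $\gamma$ increases with $q$, and the same argument applies to $\gamma_{Z'}$. At fixed $q$, the product $e^z\gamma$ decreases with $z$ while $e^zf_{\rm eq}$ increases. Hence $f_{\rm eq}/\gamma$ increases, as required.

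Bounding $\gamma$ below by its value at $q=0$ gives

$$
h\le h_0=\frac{\sqrt2\,B(\Delta z/2)}{B(\Delta z)},\qquad \bar R\le h_0(R+R_f).\tag{24}
$$

For the lower bound we use $c\rho\le(c\rho)_{z_0}t^{-5/2}e^{-\Delta z_0(t-1)}$ and $t^{-5/2}\omega\le1/(2t-1)$. These give

$$
\ell\le\frac{z_0}{2}\ln\left(1+\frac{2}{\Delta z_0}\right).\tag{25}
$$

In kinetic equilibrium, $\ell\le2z_0/3$.

Condition (8) does not involve $\theta$. It is tightest at $z_1$, because $aE_2$ grows faster toward earlier times than the right-hand side can. Equation (9) therefore gives too little DM above some $\theta_{\max}$, provided $V(1+\rho)u<1$. Equation (12) gives too much below some $\theta_{\min}$. By continuity, a solution exists, and every thermal solution lies between the two.

Table I applies this to $g_\chi=1$, $\Delta=0.01$ and $g'=3\times10^{-6}$. At $z_1=26$ we have $\rho=0.771$, $h_0=1.69$, $R_f\le0.043$ and $\rho\sigma_c=0.0175\,\Theta^2$. At $\theta_{\min}$ we have $\tau_f<0.01$.

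**Table I.** Two benchmarks in the forbidden scenario. Cross sections are in ${\rm GeV}^{-2}$. Values in parentheses assume kinetic equilibrium of $\chi_1$.

| | A | B |
|---|---|---|
| $m$, $r$, $g_*$ | 1 GeV, 1.10, 14 | 10 GeV, 1.05, 62 |
| $u$, $R$ at $z_1=26$ | 0.064, 0.176 | 0.145, 0.463 |
| $\sigma_*$ at $z_1$ | $2.56\times10^{-7}$ | $1.22\times10^{-7}$ |
| $\sigma_a$ at $z_1$ | $1.21\times10^{-4}$ | $6.54\times10^{-6}$ |
| $aE_2$ at $z_1$, and $V$ | 23.3, 1.07 | 5.98, 1.55 |
| $\theta_{\max}$ | $6.6\ (5.1)\times10^{-3}$ | $5.9\ (4.6)\times10^{-2}$ |
| $z_0$, $u$, $R$ | 21, 6.9, 0.29 | 22, 6.1, 0.57 |
| $\rho\sigma_c/\Theta^2$ at $z_0$ | 0.0211 | 0.0203 |
| Bound on $\ell$ | 24.7 (14.0) | 25.4 (14.7) |
| $\theta_{\min}$ | $1.0\ (1.4)\times10^{-3}$ | $6.4\ (8.4)\times10^{-3}$ |

Even at $\theta_{\max}$, the ratio $\sigma_a/\sigma_c$ at $z_1$ is about 180 for A and 10 for B. Coscattering is slower than conversion during freeze-out. Both solutions therefore lie in the conversion phase as defined in Ref. [1].

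The same test, with $V=1.5$, establishes conversion solutions throughout

$$
1.02\le r\le1.18\quad(m=1\ {\rm GeV}),\qquad 1.02\le r\le1.07\quad(m=10\ {\rm GeV}).\tag{26}
$$

Here we take $z_1=24.5$ and $25.5$, respectively, so that $V(1+\rho)u=0.70$ and $0.62$. The test is tightest at the upper ends. There $aE_2=5.9$ and $6.0$, while Eq. (8) requires 4.3 and 5.5. The lower ends ensure that $R<1$ at freeze-out.

### B. Phenomenology of $Z'$

The coupling $g'=3\times10^{-6}$ is two orders of magnitude below the collider limit of about $3\times10^{-4}$ compiled in Ref. [1].

It is still large enough to keep the $Z'$ in equilibrium. This requires $\Gamma_{f\bar f}\gg zHe^{(r-1)z}$, which holds at $z_1$ by a factor above $10^5$ throughout Eq. (26). Elastic $\chi_2Z'$ scattering is faster than $\chi_1Z'\to\chi_2Z'$ by $1/\theta^2$. It keeps the partner in kinetic equilibrium through $z_1$ at both benchmarks.

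### C. Phenomenology of $\chi_1$

With $\mu_n$ the reduced mass of DM and a nucleon, the elastic cross section is

$$
\sigma_{\rm SI}=\frac{\mu_n^2\theta^4g_\chi^2g'^2}{\pi M^4}.
$$

It is below $10^{-48}\ {\rm cm}^2$ over both intervals in Table I. The strongest direct detection limit used in Ref. [1] is about $2\times10^{-48}\ {\rm cm}^2$ [18].

Annihilation into $Z'Z'$ is closed today. The two-body channel into SM fermions has

$$
\sigma v=\frac{N\theta^4g_\chi^2g'^2}{\pi(4-r^2)^2m^2}<10^{-35}\ {\rm cm^3/s},
$$

far below the indirect detection limits.

### D. Phenomenology of $\chi_2$

The partner decays to $\chi_1e^+e^-$ and $\chi_1\nu\bar\nu$, so $N=2.5$ in Eq. (2). Its lifetime lies between about $2\times10^4$ and $8\times10^5$ s for A, and between about $20$ and $2\times10^3$ s for B.

Each decay releases only 1% of the rest energy. Both ranges are below $3\times10^6$ s, where the nucleosynthesis exclusion [19] adopted in Ref. [1] begins.

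### E. Combination and Discussion

Both benchmarks reproduce the observed abundance and pass these constraints for whichever $\theta$ in the interval is the solution.

The bounds of Section III are consequences of Eqs. (3) and (4). The numerical values also inherit the leading-order rates. We estimate the finite-range correction to $\sigma_c$ at about 30%. It would shift $\theta$ by about 15% and the lower ends of Eq. (26) by about 0.02.

The lower bound assumes that $\chi_2$ keeps the bath temperature at late times, as Ref. [1] does. The bounds locate $\theta$ only within a factor of 7 to 9, and a precise value would need a numerical solution. The upper ends of Eq. (26) are sufficient conditions, so the true window may be wider.

## VI. Conclusion

We have bounded the relic density of the conversion mechanism from above and below without assuming kinetic equilibrium of DM. The lower bound holds for any partner annihilation rate, and its coefficient is optimal for the integrated equations. The effective cross section of Eq. (14) joins the coannihilation and conversion regimes and peaks where the two rates match.

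In the resonance scenario, this matching accounts for the turning points found in Ref. [1]. With the energy-dependent width, the allowed masses are much lower. In the secluded scenario, coscattering on thermal $Z'$ bosons is faster than conversion.

Conversion dominates instead in the forbidden window of Eq. (26). There it gives the observed abundance without a resonance, with a $B-L$ coupling far below collider limits and with negligible annihilation today.

## References

1. Z.-W. Wang, Z.-L. Han, F. Huang, H. Li and A. Liu, "Reviving $Z'$ Portal Dark Matter with Conversion Mechanism," arXiv:2512.08515.
2. M. Cirelli, A. Strumia and J. Zupan, arXiv:2406.01705.
3. A. Filimonova, S. Junius, L. Lopez Honorez and S. Westhoff, arXiv:2201.08409.
4. K. Griest and D. Seckel, Phys. Rev. D 43, 3191 (1991).
5. R. T. D'Agnolo, D. Pappadopulo and J. T. Ruderman, Phys. Rev. Lett. 119, 061102 (2017).
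6. M. Garny, J. Heisig, B. Lülf and S. Vogl, Phys. Rev. D 96, 103521 (2017).
7. H.-C. Cheng, L. Li and R. Zheng, arXiv:1805.12139.
8. T. N. Maity and T. S. Ray, arXiv:1908.10343.
9. E. D. Kramer, E. Kuflik, N. Levi, N. J. Outmezguine and J. T. Ruderman, arXiv:2003.04900.
10. S. Chakraborti and S. Datta, arXiv:2610.08648.
11. "A universal Boltzmann solver for the early Universe," arXiv:2612.37781.
12. R. T. D'Agnolo and J. T. Ruderman, Phys. Rev. Lett. 115, 061301 (2015).
13. J. M. Cline, H. Liu, T. R. Slatyer and W. Xue, Phys. Rev. D 96, 083521 (2017).
14. Planck Collaboration, arXiv:1807.06209.
15. M. B. Schaefer, Bull. Inter-Am. Trop. Tuna Comm. 1, 27 (1954).
16. S. M. Flatté, Phys. Lett. B 63, 224 (1976).
17. M. Duch and B. Grzadkowski, arXiv:1705.10777.
18. LZ Collaboration, arXiv:2410.17036.
19. M. Kawasaki, K. Kohri, T. Moroi and Y. Takaesu, Phys. Rev. D 97, 023502 (2018).
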